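\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Counting Edges and Crossings of 3-Plane Drawings\\ Face by Face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is $3$-plane if no edge is crossed more than three times.
Goetze, Hoffmann, Rutter, and Ueckerdt showed that a non-homotopic $3$-plane drawing on $n\ge3$ vertices has at most $5.5(n-2)$ edges and at most $5.5(n-2)$ crossings, using a linear program with $21$ constraints.
We give a short proof from Euler's Formula.
We cut the drawing along its uncrossed edges and prove one inequality for the number of edges plus crossings in each piece.
Both bounds follow from it by elementary counting.
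\end{abstract}

\section{Introduction}

How many edges, and how many crossings, can a drawing on $n$ vertices have if it is \emph{$k$-plane}, that is, if each edge is crossed at most $k$ times?
Answers for small~$k$ matter beyond their own graph classes, since they govern the best known constants in the Crossing Lemma~\cite{A19,BK24,PRTT06}.

For $k=3$, Pach, Radoi\v{c}i\'c, Tardos, and T\'oth~\cite{PRTT06} proved that simple graphs have at most $5.5(n-2)$ edges.
Bekos, Kaufmann, and Raftopoulou~\cite{BKR16} extended this to multigraphs, and B\"ungener and Kaufmann~\cite{BK24} refined it by discharging.
For the number of crossings, a bound of $6.6n$~\cite{B+24} was improved to the tight bound $5.5(n-2)$ by Goetze, Hoffmann, Rutter, and Ueckerdt~\cite{GHRU25}, who also reproved the edge bound.
They combine the Density Formula~\cite{K+24} with relations between many types of cells, trails, and larger configurations.
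This results in $21$ linear constraints and two dual certificates.
The journal version~\cite{GHRU26}, on simple drawings, also rests on the Density Formula and configurations of cells.

\paragraph{Results.}
We give a simpler proof of the theorem of~\cite{GHRU25}.
The drawing may be disconnected, and two edges may cross more than once.

\begin{theorem}[\cite{GHRU25}]\label{thm:main}
If $\Gamma$ is a non-homotopic $3$-plane drawing with $n\ge3$ vertices, then both the number of edges and the number of crossings of $\Gamma$ are at most $5.5(n-2)$.
\end{theorem}

After adding some uncrossed edges, we look at one face of the uncrossed subdrawing at a time.
Suppose its boundary has length~$s$ and $b$~components, and that it contains $m\ge1$ edges and $x$~crossings.
Our main step is the inequality
\begin{equation}\label{eq:K}\tag{K}
m+x\le 4s+5(b-2).
\end{equation}
It is a sum of four counts, and only one of them examines the shape of cells.
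We need neither the Density Formula, nor a classification of small cells, nor any known bound for $k$-plane drawings with $k\geq1$.

Several ingredients come from earlier work.
Goetze, Kaufmann, and Terziadis~\cite{GKT26} count crossings face by face in a class of $2$-plane drawings, where every crossing can be charged to its own side of an uncrossed edge.
Our inequality~\eqref{eq:A} extends their observation.
Our way of adding edges is a variant of the filled drawings of~\cite{GHRU25}, with loops allowed as in~\cite{B25}.
Discharging on cells is a standard tool~\cite{A19,AT07,BK24}, and the local facts (ii) and~(iii) in the proof of Lemma~\ref{lem:D} have counterparts in~\cite{GHRU25,K+24}.
What we add is inequality~\eqref{eq:K}, its proof, and the derivation of both bounds from it.

\section{Preliminaries}

Our conventions for drawings are those of~\cite{GHRU25}.
Graphs have no loops but may have parallel edges, and they are drawn on the sphere.
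Edges are simple arcs that meet in finitely many points, all of which are common endpoints or proper crossings.
Exactly two edges pass through each crossing, and \emph{adjacent edges do not cross}.
A \emph{lens} is a region bounded by a simple closed curve that consists of two parts of edges.
It is \emph{empty} if its interior contains neither a vertex nor a crossing.
A drawing without empty lenses is \emph{non-homotopic}.

\paragraph{Segments and Cells.}
The crossings cut each crossed edge into \emph{segments}.
The first and the last one are \emph{outer}, and the others are \emph{inner}.
A crossing on an edge~$e$ is a \emph{middle} of~$e$ if both segments of~$e$ at this crossing are inner.
In a $3$-plane drawing, \emph{every edge has at most one middle}.

The \emph{cells} are the components of the complement of the drawing.
The boundary of a cell consists of closed walks, where an isolated vertex is a walk of length zero.
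A cell is \emph{inner} if it has no vertex on its boundary.
The \emph{sides} of an inner cell are the occurrences of segments on its boundary walks.
An inner cell bounded by a single walk with three or four sides is a \emph{triangle} or a \emph{quadrilateral}, respectively.

An inner segment is \emph{shared} if it has an inner cell on both its left and its right, a \emph{border} if it has an inner cell on exactly one of the two, and \emph{free} otherwise.
A \emph{rung} is a shared segment whose edge has exactly two crossings.

\paragraph{Bays.}
A \emph{bay} is a part of a boundary walk of a cell that leads from a vertex to a vertex (possibly the same) and in between visits at least one crossing but no vertex.
A bay is \emph{closed} if it is the entire boundary of its cell.
It is \emph{capped} if it forms the entire boundary together with one uncrossed edge.

\begin{lemma}\label{lem:cap}
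To every non-homotopic $3$-plane drawing on at least three vertices one can add uncrossed edges, possibly loops, so that
\begin{enumerate}
\item[\textup{(P1)}] every bay is closed or capped,
\item[\textup{(P2)}] no lens bounded by parts of two crossed edges is empty, and
\item[\textup{(P3)}] no cell is bounded by just one closed walk that consists of at most two uncrossed edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (P2) holds initially, and adding uncrossed edges does not affect it.
Property (P3) holds initially because there are no loops, no empty lenses, and at least three vertices.

If a bay~$W$ is neither closed nor capped, join its ends by a new edge that runs closely along~$W$ within its cell.
This splits the cell in two.
One part is bounded by~$W$ and the new edge, so $W$ is now capped.
The boundary of the other part is the old boundary with~$W$ replaced by the new edge.
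As $W$ was neither closed nor capped, (P3) is preserved.
No bay is created, and closed or capped bays remain so.
Hence repeating this step establishes~(P1).
\end{proof}

It suffices to prove the bounds of Theorem~\ref{thm:main} for the enlarged drawing, which we call~$\Gamma$ from now on.
Two kinds of short bays will be used.

A \emph{tip} is a bay with just two segments.
Any two outer segments of different edges that meet at a crossing form a tip.
Since crossing edges are not adjacent, a tip has distinct ends and so is capped.

Next, let $\tau$ be a side of an inner cell, and let $e$ and $f$ be the edges that cross the edge of~$\tau$ at the two ends of~$\tau$.
We call $\tau$ \emph{exposed} if the first of these crossings is not the middle of~$e$ and the second is not the middle of~$f$.
Then $e$ and $f$ continue beyond~$\tau$ with outer segments, which form a bay together with~$\tau$.
If this bay is capped, we call $\tau$ a \emph{gap}.

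\paragraph{Faces.}
The \emph{skeleton} of~$\Gamma$ is the plane graph formed by all $n$ vertices and the set~$E_0$ of uncrossed edges.
By a \emph{face} we always mean a face of the skeleton.
For a face~$F$, let $s$ be the total length of its boundary walks and $b$ the number of components of its boundary.
Let $m$ and $x$ be the numbers of crossed edges and of crossings in~$F$.
The \emph{weight} of~$F$ is
\[
w=s+2(b-2).
\]
Euler's Formula for a possibly disconnected plane graph reads $n-|E_0|+\sum_F(2-b)=2$.
(Joining two boundary components of a face by an edge leaves the left side unchanged, which reduces this to the connected case.)
Since $\sum_F s=2|E_0|$, we obtain
\begin{equation}\label{eq:W}\tag{W}
\sum_F w=2(n-2).
\end{equation}

\section{Crossing Number and Edge Density via the Skeleton}\label{sec:overview}

Fix a face~$F$ with $m\ge1$.
Let $z$, $t$, $g$, $a$, and $r$ be the numbers of inner cells, tips, gaps, borders, and rungs in~$F$, respectively.
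In Section~\ref{sec:counts} we prove that
\begin{align}
t+g&\le s, \label{eq:A}\tag{A}\\
x-m+2-b&\le z, \label{eq:B}\tag{B}\\
a-r&\le 2t+2x-3m, \label{eq:C}\tag{C}\\
5z&\le 2(a-r)+4g. \label{eq:D}\tag{D}
\end{align}
All four are tight for the hexagon in Figure~\ref{fig}.
Together they give
\[
5(x-m+2-b)\le 5z\le 4t+4g+4x-6m\le 4s+4x-6m,
\]
which is~\eqref{eq:K}.

It remains to compare $m$ with~$x$.
Call an edge a \emph{pin} if it has exactly one crossing and this crossing is the middle of the other edge.
Let $p$ be the number of pins in~$F$.
Counting the crossings along each edge gives
\begin{equation}\label{eq:S}\tag{S}
2x\le 3m-2p.
\end{equation}
For the other direction, Section~\ref{sec:counts} provides
\begin{equation}\label{eq:E}\tag{E}
2m\le x+s+p,
\end{equation}
and, for faces with $b=1$,
\begin{equation}\label{eq:F}\tag{F}
m\le \tfrac12 s(s-3)\ \text{ if } s\le5,
\qquad\qquad
p\le s-5\ \text{ if } s\ge6.
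\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.7,baseline=0pt]
\fill[black!12] (30:.577)--(90:.577)--(150:.577)--(210:.577)--(270:.577)--(330:.577)--cycle;
\fill[black!35] (0,0)--(60:.5)--(90:.577)--(120:.5)--cycle;
\fill[black!35] (0,0)--(240:.5)--(270:.577)--(300:.5)--cycle;
\foreach \i in {0,60,...,300}{
  \draw[thick] (\i:1)--({\i+60}:1);
  \draw (\i:1)--({\i+120}:1);
  \fill (\i:1) circle (.04);}
\draw (60:1)--(240:1) (120:1)--(300:1);
\end{tikzpicture}
\hfil
\begin{tikzpicture}[scale=1.5,baseline=15pt]
\fill[black!12] (.5,.8)--(-.35,-.56)--(1.35,-.56)--cycle;
\draw (-.7,0)--(1.5,0) (-.35,-.56)--(.8,1.28) (1.35,-.56)--(.2,1.28);
\draw[thick] (-.7,0)--(.2,1.28);
\fill (-.7,0) circle (.045) (.2,1.28) circle (.045) (.8,1.28) circle (.045);
\node at (.5,-.14) {$\sigma$};
\node at (.1,.45) {$\tau$};
\node at (.95,.48) {$\tau'$};
\end{tikzpicture}
\hfil
\begin{tikzpicture}[scale=1.3,baseline=0pt]
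\fill[black!12] (-.7,-.45) rectangle (.7,.45);
\draw (-1.5,0)--(-.9,.45)--(.9,.45)--(1.5,0)--(.9,-.45)--(-.9,-.45)--cycle;
\foreach \i in {-.7,0,.7}{\draw (\i,-.8)--(\i,.8);}
\fill (-1.5,0) circle (.052) (1.5,0) circle (.052);
\node at (.17,0) {$\sigma$};
\node at (1.3,.38) {$e$};
\node at (1.3,-.42) {$f$};
\end{tikzpicture}
\caption{Inner cells are shaded and uncrossed edges are thick.
Left: A face with $s=t=6$, $b=1$, $m=8$, $x=11$, $z=4$, $a=10$, and $g=r=0$. The two dark cells are poor in the sense of the proof of Lemma~\ref{lem:D}.
Center and right: Facts (ii) and~(iii) of that proof.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The drawing has $\sum_F(m+s/2)$ edges and $\sum_F x$ crossings.
By~\eqref{eq:W}, it is enough to show for every face that
\[
m+s/2\le 2.75\,w \qquad\text{and}\qquad x\le 2.75\,w.
\]
If $m=0$, then $x=0$ and the face is a cell.
By~(P3) we have $b\ge2$ or $s\ge3$, so $w\ge s/3$ and both bounds hold.
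Now let $m\ge1$.
By~\eqref{eq:S} we have $m\ge\frac23x$, so \eqref{eq:K} yields
\begin{equation}\label{eq:X}\tag{X}
x\le 2.4\,s+3(b-2).
\end{equation}

\emph{Case $b\ge2$.}
Inequalities \eqref{eq:S} and~\eqref{eq:E} give $m\le2s$, so $m+s/2\le2.5\,w$.
Inequality~\eqref{eq:X} gives $x\le2.4\,w$.

\emph{Case $b=1$ and $s\le5$.}
Two crossing edges have four distinct endpoints, so $s\ge4$.
We use \eqref{eq:F} and~\eqref{eq:S}.
For $s=4$ we get $m+s/2\le4$ and $x\le3$, while $2.75\,w=5.5$.
For $s=5$ we get $m+s/2\le7.5$ and $x\le7.5$, while $2.75\,w=8.25$.

\emph{Case $b=1$ and $s\ge6$.}
By \eqref{eq:E} and~\eqref{eq:F} we have $2m-x\le2s-5$.
Adding~\eqref{eq:K} gives $3m\le6s-10$, and so $m\le2s-4$ because $m$ is an integer.
Hence $m+s/2\le2.5\,s-4\le2.75(s-2)$.
By~\eqref{eq:X}, the integer $x$ is at most $2.4\,s-3$.
For $s=6$ this gives $x\le11=2.75\,w$, and for $s=7$ it gives $x\le13<2.75\,w$.
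For $s\ge8$ we have $2.4\,s-3<2.75(s-2)$.
\end{proof}

\section{Relating Crossing, Edge, Segment, and Cell Counts}\label{sec:counts}

We now prove \eqref{eq:A}--\eqref{eq:F}.
Throughout, $F$ is a face with $m\ge1$.
It contains $2m$ outer segments and $2x-m$ inner segments.

\begin{lemma}
Inequalities \eqref{eq:A}, \eqref{eq:B}, and \eqref{eq:E} hold.
\end{lemma}
\begin{proof}
Tips and gaps determine pairwise distinct capped bays.
These bound distinct cells in~$F$, each of which uses one of the $s$ edge occurrences on the boundary of~$F$.
This proves~\eqref{eq:A}.

The crossings and inner segments in~$F$ form a plane graph~$H$ with $x$ vertices and $2x-m$ edges.
By Euler's Formula, $H$ divides the sphere into at least $x-m+2$ regions.
As $H$ is disjoint from the boundary of~$F$, at most $b$ regions meet this boundary.
Any other region lies in~$F$ and contains no vertex of~$\Gamma$, hence no outer segment.
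So it is an inner cell, which proves~\eqref{eq:B}.

Suppose that the two edges at a crossing have $\alpha$ and $\beta$ outer segments there, where $\alpha,\beta\in\{0,1,2\}$.
These segments form $\alpha\beta$ tips.
We have $\alpha+\beta\le1+\alpha\beta$ unless $\{\alpha,\beta\}=\{0,2\}$.
In that case one of the two edges is a pin, and the inequality fails by one.
Summing over all crossings gives $2m\le x+t+p$, and \eqref{eq:E} follows from~\eqref{eq:A}.
\end{proof}

\begin{lemma}
Inequality~\eqref{eq:C} holds, that is, $2m\le 2t+(2x-m-a)+r$.
\end{lemma}
\begin{proof}
At most $2t$ outer segments lie on tips.
We assign each of the others to one of the $2x-m-a$ free or shared segments, so that a rung is used at most twice and any other segment at most once.

Let $\omega$ be an outer segment on no tip.
Say it belongs to the edge~$f$ and ends at a crossing~$y$ with the edge~$e$.
Then $y$ is the middle of~$e$.
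Of the four quadrants at~$y$, the two along~$\omega$ do not belong to inner cells.
Let $\omega'$ be the other segment of~$f$ at~$y$.
If $\omega'$ is shared, assign $\omega$ to~$\omega'$.
Otherwise, some quadrant along~$\omega'$ does not belong to an inner cell either.
Then one of the two segments of~$e$ at~$y$ is free, and we assign $\omega$ to it.
If $\omega'$ is also outer, both segments of~$e$ at~$y$ are free, and we assign $\omega$ and $\omega'$ to different ones.

A free segment is used only at the middle of its own edge, and hence at most once.
A shared segment is used only by outer segments that are next to it along its own edge.
There are two of these for a rung, and one otherwise.
\end{proof}

\begin{lemma}\label{lem:D}
Inequality~\eqref{eq:D} holds, that is, $5z\le 2a+4g-2r$.
\end{lemma}
\begin{proof}
At each end of a shared segment, the edge crossing it has two inner segments, and so has its middle there.
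We draw three conclusions; see Figure~\ref{fig}.

\smallskip
\emph{(i) Along each boundary walk of an inner cell, the shared sides come in runs of length one or two, and every run is followed by at least two borders. A run of length two contains no rung.}

Indeed, no side is both preceded and followed by a shared side, as its edge would have two middles.
This gives the first statement.
The crossing between two consecutive shared sides is the middle of both their edges, which gives the second.

\smallskip
\emph{(ii) A triangle with a shared side has a gap.}

Let $\sigma$ be the shared side and $\tau,\tau'$ the other two.
The edges of $\tau$ and~$\tau'$ have their middles at the ends of~$\sigma$, and so not at the common end of $\tau$ and~$\tau'$.
Some end of~$\sigma$, say the one on~$\tau$, is not the middle of the edge of~$\sigma$.
Then $\tau$ is exposed.
The outer segments of its bay belong to the edges of $\sigma$ and~$\tau'$, which cross and so have no common endpoint.
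Thus the bay is not closed, and by~(P1) it is capped.

\smallskip
\emph{(iii) No segment has a quadrilateral without gaps on both its left and its right.}

Suppose $\sigma$ is such a segment.
Let $e$ and $f$ be the edges crossing it at its ends.
They have their middles there, so $e\ne f$, and in each of the two quadrilaterals the side opposite to~$\sigma$ is exposed.
These two sides are not gaps, so their bays are closed.
Hence $e$ and $f$ have the same two endpoints, and in particular they do not cross.
The two quadrilaterals and the cells of the two bays then make up an empty lens between $e$ and~$f$, contradicting~(P2).

\smallskip
Now give every inner cell a charge of $2$ for each border, a further $4$ for each gap, and $-1$ for each rung among its sides.
The total charge is $2a+4g-2r$.
Call a quadrilateral \emph{poor} if it has two shared sides and no gap.
We apply a single rule:
\begin{center}
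\emph{Across each of its two shared sides, a poor cell takes $\frac12$ from its neighbor.}
\end{center}
It suffices to show that every inner cell ends up with charge at least~$5$.

By~(i), the shared sides of a poor cell form one run and are not rungs.
So a poor cell starts with charge~$4$.
It gains~$1$, and by~(iii) it loses nothing.

Let $c$ be an inner cell that is not poor, with $a_c$ borders and $g_c$ gaps.
A shared side costs~$c$ exactly~$1$ if it is a rung, since no charge moves across rungs, and at most~$\frac12$ otherwise.
By~(i), every run therefore costs at most~$1$, and there are at most $\lfloor a_c/2\rfloor$ runs.
So $c$ ends up with at least
\[
2a_c-\lfloor a_c/2\rfloor+4g_c.
\]
This is at least~$5$ if $a_c\ge3$, so assume $a_c\le2$.
Since no edge crosses itself, every boundary walk of~$c$ has at least two sides, and then by~(i) at least two borders.
Hence $a_c=2$, and $c$ is bounded by a single walk with at most two shared sides.
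If it had none, $c$ would be an empty lens.
If it has one, $c$ has a gap by~(ii).
If it has two, $c$ has a gap because it is not poor.
So $c$ ends up with at least $4-1+4=7$.
\end{proof}

\begin{lemma}
If $b=1$, then \eqref{eq:F} holds.
\end{lemma}
\begin{proof}
The face~$F$ is an open disk.
We view it as a polygon whose $s$ \emph{corners} are the occurrences of vertices on its boundary walk.
The edges in~$F$ are \emph{chords} of this polygon.
A lens that two chords bound inside~$F$ contains no vertex, so by~(P2) it contains a crossing.

\smallskip
\emph{(i) Two chords cross at most once.}

Suppose $e$ and $f$ have two or three common crossings.
Among these, some two are consecutive along both $e$ and~$f$: if there are three, then each edge makes two of the three pairs consecutive.
The parts of $e$ and~$f$ between these two crossings bound a lens~$L$ in~$F$.
The remaining parts of $e$ and~$f$ reach the boundary of~$F$ without meeting the boundary of~$L$ again, so they lie outside~$L$.
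Thus two other chords cross inside~$L$, and each of them crosses the boundary of~$L$ at least twice.
But $e$ and $f$ each have at most one crossing to spare, a contradiction.

Consequently, the four ends of two crossing chords alternate around the polygon.
Since every chord is crossed, every chord joins two non-consecutive corners.

\smallskip
\emph{(ii) If two chords $e$ and $f$ join the same corners $u$ and~$v$, then there are two chords that cross $e$, $f$, and each other.}

Chords from $u$ to~$v$ do not cross each other.
Within the lens between $e$ and~$f$, choose an inclusion-minimal lens~$L$ bounded by two such chords.
Some chords $h$ and~$h'$ cross inside~$L$.
If $h$ ended at $u$ or~$v$, it could not leave~$L$, so it would join $u$ and~$v$, contrary to minimality.
Hence $h$ crosses $e\cup f$ at least twice, and by~(i) it crosses both $e$ and~$f$.
The same holds for~$h'$.

\smallskip
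Let $s\le5$.
Three pairwise crossing chords need six corners.
So by~(ii) no two chords join the same corners, and $m$ is at most the number $\frac12s(s-3)$ of diagonals.

Let $s\ge6$, where we may assume $p\ge1$.
Consider a pin~$f$ and the chord~$e$ that it crosses.
By~(ii), no other chord joins the same corners as~$f$.
On either side of~$f$, the chord~$e$ crosses a further chord~$h$, which does not cross~$f$.
Both $e$ and $h$ have an end strictly on that side, and these ends differ because $e$ and $h$ cross.
So every pin has at least two corners strictly on each side.

No two pins cross, so the pins cut the polygon into $p+1$ polygons with $s+2p$ corners in total.
Each of these has at least three corners.
At least two of them have only one pin on their boundary, and therefore at least four corners.
Thus $s+2p\ge3(p+1)+2$, that is, $p\le s-5$.
\end{proof}

\section{Discussion}

The proof also describes the drawings with exactly $5.5(n-2)$ crossings.
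Every face has positive weight because $n\ge3$, and the cases in Section~\ref{sec:overview} give $x<2.75\,w$ unless $b=1$, $s=6$, and $x=11$.
In that situation \eqref{eq:S} and $m\le2s-4$ force $m=8$.
So once the edges of Lemma~\ref{lem:cap} are added, every face of such a drawing is a hexagon with eight chords and eleven crossings.

Our approach works because a $3$-plane drawing has many tips, and so its skeleton can be made large: \eqref{eq:S} and~\eqref{eq:E} give $m\le2s$ in every face.
With four crossings per edge, the same count no longer forces any tips.
Filling hexagonal faces with all nine diagonals gives $4$-plane drawings with $7.5(n-2)$ crossings (see~\cite{A19,GKT26}), which suggests the following.

\begin{question}
Does every non-homotopic $4$-plane drawing on $n\ge3$ vertices have at most $7.5(n-2)$ crossings?
\end{question}

\end{document}
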